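\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fq}{\mathbb{F}_{q}}
\newcommand{\fqm}{\mathbb{F}_{q^m}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Tr}{\mathrm{Tr}_{q^m/q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Clubs in projective spaces and a counting proof of the rank bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An $i$-club is a linear set with one point of weight $i$ and all other points of weight one. By a theorem of Mannaert, Santonastaso and Zullo, the rank of an $i$-club in $\PG(k-1,q^m)$ is at most $mk/2$ if $i\leq m/2$, and at most $m(k-1)/2+i$ if $i\geq m/2$. Their proof uses the duality of linear sets, rank-metric codes and the MacWilliams identities. In this note, we prove the theorem by one double count, whose only prerequisite is Grassmann's formula. We also give a short proof of their classification of the $(m-1)$-clubs of maximum rank, and show that the same decomposition holds in every rank.
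\end{abstract}

\maketitle

\section{Introduction}

Many objects in finite geometry and coding theory, among them blocking sets, semifields and rank-metric codes, can be described by linear sets; see \cite{Pol} for a survey. A basic question is how large the rank of a linear set can be when the weights of its points are prescribed. For \emph{scattered} linear sets in $\PG(k-1,q^m)$, where every weight is one, Blokhuis and Lavrauw \cite{BL} showed that the rank is at most $mk/2$.

Allowing a single point of larger weight $i$ leads to \emph{$i$-clubs}. Clubs first appeared on the projective line, in work of Fancsali and Sziklai \cite{FS}. They have since been linked to KM-arcs by De Boeck and Van de Voorde \cite{DV16}, and to the covering radius of rank-metric codes by Marino, Neri and Vallefuoco \cite{MNV}.

The analogue of the Blokhuis--Lavrauw bound for clubs is the main theorem of Mannaert, Santonastaso and Zullo \cite[Theorem 4.8 and Corollary 4.11]{MSZ}. They pass to the dual of the club, attach a rank-metric code to it, and determine the weight distribution of this code. The MacWilliams identities then give the number $B_2$ of words of rank two in the dual code, and the bound is extracted from $B_2\geq 0$ in two cases. A further reduction handles $i=m$. Smaldore, Zanella and Zullo \cite{SZZ} later applied the same method to linear sets with several points of weight $i$. We know of no other proof of the bound.

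The purpose of this note is to prove it directly on the subspace $U$ that defines the club. If $U$ has more than half the dimension of the ambient space, then it meets each of its nonzero scalar multiples nontrivially. For scalars outside $\fq$, all these intersections lie in the point of weight $i$, so $i$ has to be large.

The ingredients are familiar. The condition that $U\cap\lambda U=\{0\}$ for all $\lambda\notin\fq$ is the standard test for scatteredness, and we claim no novelty for the remark that it implies the Blokhuis--Lavrauw bound. Weights are computed from the scalars $\lambda$ with $\lambda u\in U$ in many places, including \cite[Section 5]{MSZ}. For subspaces of $\fqm$, intersections with scalar multiples are counted in a similar way in the theory of cyclic orbit codes; see Gluesing-Luerssen and Lehmann \cite{GL}. Our contribution is to observe that such a count proves the whole bound for clubs.

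In Section \ref{sec:prel}, we fix the notation. Section \ref{sec:bound} contains the complete proof of the bound. The next two sections are complements to it: in Section \ref{sec:constr} we recall the construction that attains the bound, and in Section \ref{sec:class} we treat the case $i=m-1$. We end with a general form of the count and an open problem.

\section{Preliminaries}\label{sec:prel}

Let $\V=\fqm^k$, with $m\geq 2$. We identify the points of $\PG(k-1,q^m)$ with the one-dimensional $\fqm$-subspaces of $\V$. An $\fq$-subspace $U$ of $\V$ of dimension $n$ defines the \emph{linear set}
\[ L_U=\{\la u\ra_{\fqm} \colon u\in U\setminus\{0\}\} \]
of \emph{rank} $n$, and the \emph{weight} of a point $P$ is $w_{L_U}(P)=\dim_{\fq}(U\cap P)$. We call $L_U$ \emph{scattered} if each of its points has weight one. For $2\leq i\leq m$, we call $L_U$ an \emph{$i$-club} if one of its points, the \emph{head}, has weight $i$ and the others have weight one.

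By Grassmann's formula, two $n$-dimensional $\fq$-subspaces of $\V$ meet in dimension at least $2n-mk$.

\section{Bounds on the rank of an $i$-club}\label{sec:bound}

The following statement is \cite[Theorem 4.8]{MSZ}, together with the case $i=m$ of \cite[Proposition 4.10]{MSZ}.

\begin{theorem}\label{th:main}
If $2\leq i\leq m$, then the rank $n$ of any $i$-club $L_U$ in $\PG(k-1,q^m)$ satisfies
\[ n\leq
\begin{cases}
\frac{mk}{2} & \text{if } i\leq m/2,\\[2pt]
\frac{m(k-1)}{2}+i & \text{if } i\geq m/2.
\end{cases}
\]
\end{theorem}

\begin{proof}
Put $e=2n-mk$. The claim is that $e\leq\max\{0,2i-m\}$, so we may assume $e\geq 1$. We count the pairs
\[ (u,\lambda)\in (U\setminus\{0\})\times(\fqm\setminus\fq) \quad\text{such that}\quad \lambda u\in U. \]
A vector $u$ on a point of weight $w$ occurs in $q^w-q$ pairs. So only the $q^i-1$ nonzero vectors of $U$ on the head occur, each $q^i-q$ times. A scalar $\lambda$ is paired with the nonzero vectors of $U\cap\lambda^{-1}U$, and by Grassmann's formula there are at least $q^e-1$ of these. Hence
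\begin{equation}\label{eq:count}
(q^m-q)(q^e-1)\leq (q^i-1)(q^i-q).
\end{equation}
Since $i\leq m$, we have $q^i-q\leq q^{i-m}(q^m-q)$. Therefore
\[ q^{e-1}\leq q^e-1\leq (q^i-1)\,q^{i-m}<q^{2i-m}. \]
The exponents are integers, so $e\leq 2i-m$.
\end{proof}

\begin{remark}
Inequality \eqref{eq:count} is equivalent to the condition $B_2\geq 0$ of \cite{MSZ}, so the count replaces all the duality and coding theory used there. Working with the integer $e$ removes the case distinction. It also covers the parameters for which the bound is not an integer. There one must exclude that $n$ exceeds the bound by $1/2$, whereas the estimates in \cite{MSZ} start from an excess of at least $1$.
\end{remark}

On the projective line, a better bound is given in \cite[Proposition 4.9]{MSZ}. It follows by counting the vectors of $U$.

\begin{proposition}\label{prop:line}
If an $i$-club $L_U$ in $\PG(1,q^m)$ has rank $n>m$, then $i=m$ and $n=m+1$.
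\end{proposition}

\begin{proof}
By Grassmann's formula, every point of the line has weight at least $n-m\geq 1$. Thus the $q^m$ points other than the head all have weight one, and
\[ q^{m+1}\leq q^n=|U|=q^i+q^m(q-1)\leq q^{m+1}. \]
Equality holds throughout, which gives $n=m+1$ and $i=m$.
\end{proof}

Theorem \ref{th:main} and Proposition \ref{prop:line} together give every case of \cite[Corollary 4.11]{MSZ}.

\section{Cone construction}\label{sec:constr}

For completeness, we recall from \cite{MSZ} how the bound is attained when $i\geq m/2$. This needs the following existence theorem, which is used nowhere else in this note.

\begin{theorem}(see \cite{BBL,BGMP,BL,CMPZ})\label{th:exist}
If $r,m\geq 2$ and $rm$ is even, then $\PG(r-1,q^m)$ contains a scattered $\fq$-linear set of rank $rm/2$.
\end{theorem}

\begin{proposition}(see \cite[Proposition 5.1]{MSZ})\label{prop:cone}
Suppose that $k\geq 3$, that $m(k-1)$ is even and that $2\leq i\leq m$. Then $\PG(k-1,q^m)$ contains an $i$-club of rank $m(k-1)/2+i$.
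\end{proposition}

\begin{proof}
Write $\V=W\oplus P$, where $W$ is an $\fqm$-hyperplane and $P$ is a point. By Theorem \ref{th:exist}, some $U'\subseteq W$ defines a scattered linear set of rank $m(k-1)/2$. Take an $i$-dimensional $\fq$-subspace $S$ of $P$ and put $U=U'\oplus S$, so that $P$ has weight $i$. Any other point of $L_U$ is spanned by a vector $u'+s$ with $u'\in U'\setminus\{0\}$ and $s\in S$. If $\lambda(u'+s)\in U$, then $\lambda u'\in U'$, and so $\lambda\in\fq$. Hence this point has weight one.
\end{proof}

\section{Classification of $(m-1)$-clubs}\label{sec:class}

By \cite[Theorem 6.3]{MSZ}, an $(m-1)$-club of rank $m(k+1)/2-1$ is a cone as in Proposition \ref{prop:cone}, and its dual is scattered. Here the \emph{dual} of $L_U$ is the linear set defined by
\[ U^{\perp'}=\{v\in\V \colon \Tr(u\cdot v)=0 \text{ for all } u\in U\}, \]
where $u\cdot v$ is the standard inner product. The decomposition as a cone in fact needs no hypothesis on the rank, and the statement on the dual is the case of equality in \eqref{eq:count}.

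\begin{theorem}
Let $m\geq 3$, and let $L_U$ be an $(m-1)$-club of rank $n$ in $\PG(k-1,q^m)$ with head $P$. There is an $\fqm$-hyperplane $W$, not containing $P$, such that $L_{U\cap W}$ is scattered and
\[ U=(U\cap W)\oplus(U\cap P). \]
If $n=m(k+1)/2-1$, then $L_{U\cap W}$ has rank $m(k-1)/2$ and $L_{U^{\perp'}}$ is scattered.
\end{theorem}

\begin{proof}
As $P\not\subseteq U$, some $\fq$-linear map $f\colon\V\to\fq$ vanishes on $U$ but not on $P$. Then $P\cap\ker f=U\cap P$, because the first space contains the second and both have dimension $m-1$. The trace form is non-degenerate, so $f(v)=\Tr(a\cdot v)$ for some nonzero $a\in\V$. Let $W=\{v\in\V\colon a\cdot v=0\}$. Since $f$ vanishes on $W$ but not on $P$, we have $\V=W\oplus P$.

Write $u\in U$ as $x+y$, with $x\in W$ and $y\in P$. Then $f(y)=f(u)-f(x)=0$, so $y\in U$, and hence $x\in U$. This proves the decomposition. The linear set $L_{U\cap W}$ has rank $n-m+1$, and it is scattered because it misses the head.

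Now let $n=m(k+1)/2-1$. Then $n-m+1=m(k-1)/2$ and $e=2n-mk=m-2$, so \eqref{eq:count} is an equality. Thus, for every $\lambda\in\fqm\setminus\fq$, the space $U\cap\lambda^{-1}U$ has dimension exactly $2n-mk$, which means that $U+\lambda U=\V$. If $v$ and $\lambda v$ both lie in $U^{\perp'}$, then $v\in(U+\lambda U)^{\perp'}=\{0\}$. Hence $L_{U^{\perp'}}$ is scattered.
\end{proof}

\section{Conclusion and open problems}

We have obtained the rank bound for clubs from the intersections of $U$ with its scalar multiples. For an arbitrary linear set of rank $n$ in $\PG(k-1,q^m)$, the same count gives
\[ \sum_{P\in L_U}\bigl(q^{w_{L_U}(P)}-1\bigr)\bigl(q^{w_{L_U}(P)}-q\bigr)
=\sum_{\lambda\in\fqm\setminus\fq}\bigl(|U\cap\lambda^{-1}U|-1\bigr)
\geq (q^m-q)\bigl(q^{2n-mk}-1\bigr). \]
This imposes no condition when $n\leq mk/2$. In particular, it does not settle the problem, raised in \cite{MSZ}, of how close the bound $mk/2$ is to optimal when $i<m/2$. That bound is not always attained, since $\PG(1,q^5)$ contains no $2$-club of rank $5$ \cite{DV22}.

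\end{document}
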